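\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[The ball multiplier with radial weights]{Two-weight inequalities for the ball multiplier with radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of radial weights for which the spherical partial Fourier integrals are uniformly bounded between weighted $L^2$ spaces. The necessary and sufficient condition is that the Hilbert transform satisfy the same inequality on every line. We then solve Stein's problem on the ball multiplier in sharp form for radial weights: the universal maximal operator with Orlicz bump $\Phi$ controls the multiplier if and only if $\int^\infty dt/\Phi(t)<\infty$. Both results follow from a pointwise estimate for spherical means in terms of a single directional Hilbert transform. No constant depends on the dimension.
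\end{abstract}

\maketitle

\section{Introduction and main results}

For $n\ge2$ and $R>0$, let $S_R$ be the Fourier multiplier on $\R^n$ with symbol $\chi_{\{|\xi|<R\}}$, and let $S=S_1$. The two-weight problem for these operators asks for which pairs $(u,v)$ the inequality
\begin{equation}\label{eq:two}
\int_{\R^n}|S_Rf|^2u\,dx\le C\int_{\R^n}|f|^2v\,dx
\end{equation}
holds with $C$ independent of $R$. One obstruction has been known since Fefferman's work~\cite{Fef}: by an argument of Y.~Meyer, \eqref{eq:two} implies the same inequality for the Hilbert transform in every direction. Stein~\cite{St} raised the question of whether this is essentially the only one. More precisely, he asked whether
\begin{equation}\label{eq:stein}
\int_{\R^n}|Sf|^2w\,dx\le C\int_{\R^n}|f|^2\,\widetilde\cM w\,dx,
\end{equation}
where $\widetilde\cM$ is some variant of the universal maximal operator $\cM$, the supremum of averages over line segments in all directions. See~\cite{BB} for the history of this question. The closely related Mizohata--Takeuchi conjecture was recently disproved for general weights by Cairo~\cite{Cai}.

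Radial weights have been studied extensively. Andersen~\cite{And} gave one-weight conditions for radial functions. C\'ordoba~\cite{Cor89} and Mockenhaupt~\cite{Moc} proved that $S$ is bounded on $L^p_{\rm rad}L^2_{\rm ang}$ for $2n/(n+1)<p<2n/(n-1)$. Sufficient conditions of Muckenhoupt type on a single radial weight are found in~\cite{Moc,DMOS}. Carbery, Romera and Soria~\cite{CRS} proved~\eqref{eq:stein} for radial $w$ with the ``power bump''
\[
\widetilde\cM w=\cM(w^s)^{1/s},\qquad s>1.
\]
To our knowledge this is the strongest published form of~\eqref{eq:stein} for radial weights, and no characterization of the radial pairs that satisfy~\eqref{eq:two} was known.

In this paper we give such a characterization, and we determine exactly which Orlicz bumps can replace the power bump. Like the authors above, we use spherical harmonics, Lommel's formula and uniform bounds for Bessel functions. The correspondence between Bessel functions of order $\nu$ and lines at distance $\nu$ from the origin also underlies the radial case of the Mizohata--Takeuchi conjecture~\cite{BRV,CS}. The difference lies in the treatment of the kernel. In~\cite{Cor16}, for instance, parts of it are bounded by the Hardy--Littlewood maximal operator, and this step is not available if all we know is a two-weight bound for the Hilbert transform. We instead write \emph{every} part of the kernel as the Hilbert transform on a suitable line, multiplied on both sides by bounded functions.

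\medskip

We first fix our notation. Let
\[
Hg(t)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(s)}{t-s}\,ds,
\]
and let $H_{\epsilon,\delta}$ be its truncation to $\epsilon<|t-s|<\delta$. We write points of $\R^n$ as $x=(x',t)\in\R^{n-1}\times\R$, and $\cH$ denotes the Hilbert transform in the variable $t$. The spherical mean of $f$ is
\[
f^\circ(r)=\Big(\int_{\mathbb S^{n-1}}|f(r\theta)|^2\,d\theta\Big)^{1/2}.
\]

A weight is a Borel function with values in $[0,\infty]$, and $0\cdot\infty=0$. Given an operator $T$ that is bounded on unweighted $L^2$, let $\|T\|_{v\to u}$ be the least $N\le\infty$ such that $\|Tf\|_{L^2(u)}\le N\|f\|_{L^2(v)}$ for all $f\in L^2\cap L^2(v)$. We identify each line $\ell\subset\R^n$ isometrically with $\R$, and write $N_\ell(u,v)$ for the norm $\|H\|_{v\to u}$ with respect to the restrictions of $u$ and $v$ to $\ell$. Set
\[
\cN(u,v)=\sup_\ell N_\ell(u,v).
\]

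Suppose that $u$ and $\sigma=1/v$ are locally integrable on $\R^n$. Call $\ell$ admissible if both are also locally integrable on $\ell$. For a segment $I\subset\ell$ let
\[
P(u,I)=\int_\ell\frac{|I|}{(|I|+\dist(t,I))^2}\,u(t)\,dt .
\]
Let $\mathcal A$ be the supremum of $P(u,I)P(\sigma,I)$ over all segments in admissible lines. Let $\mathcal T$ be the least constant such that, for all these segments and all $0<\epsilon<\delta$,
\[
\int_I|H_{\epsilon,\delta}(\chi_I\sigma)|^2u\,dt\le\mathcal T^2\int_I\sigma\,dt,
\qquad
\int_I|H_{\epsilon,\delta}(\chi_Iu)|^2\sigma\,dt\le\mathcal T^2\int_Iu\,dt .
\]

By a Young function we mean a convex, strictly increasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. For an open segment $I$, define
\[
\|w\|_{\Phi,I}=\inf\Big\{\lambda>0:\frac1{|I|}\int_I\Phi(w/\lambda)\,dt\le1\Big\},
\qquad
\cM_\Phi w(x)=\sup_{I\ni x}\|w\|_{\Phi,I}.
\]
The supremum is over segments in all directions. The choice $\Phi(t)=t$ gives $\cM$, and $\cM^k$ denotes its $k$-th iterate. The corresponding operators on $\R$ are $M_\Phi$ and $M$. When $\Phi(t)=t^2$ we write $\|\cdot\|_{2,I}$.

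\begin{remark}
The letter $C$ and the constants implicit in $\approx$ are absolute unless a parameter is displayed. In particular they do not depend on $n$.
\end{remark}

\medskip

Our first result is a converse to Meyer's argument. It does not involve weights.

\begin{theorem}\label{thm:dom}
Given $n\ge2$, $R>0$ and $f\in L^2(\R^n)$, there exists $g\in L^2(\R^n)$ such that for almost every $r>0$,
\[
g^\circ(r)\le f^\circ(r),\qquad (S_Rf)^\circ(r)\le C\,(\cH g)^\circ(r).
\]
\end{theorem}

The next two results solve the two-weight problem and Stein's problem for radial weights.

\begin{theorem}\label{thm:two}
Given radial weights $u$ and $v$ on $\R^n$, $n\ge2$,
\begin{equation}\label{eq:equiv}
\tfrac12\,\cN(u,v)\le\liminf_{R\to\infty}\|S_R\|_{v\to u}\le\sup_{R>0}\|S_R\|_{v\to u}\le C\,\cN(u,v).
\end{equation}
If $u$ and $\sigma=1/v$ are locally integrable, then
\begin{equation}\label{eq:test}
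\sup_{R>0}\|S_R\|_{v\to u}\approx\mathcal A^{1/2}+\mathcal T .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:stein}
Given $n\ge2$ and a Young function $\Phi$ with $\Phi(1)=1$, let $K_\Phi\le\infty$ be the least constant such that
\[
\int_{\R^n}|Sf|^2w\,dx\le K_\Phi\int_{\R^n}|f|^2\,\cM_\Phi w\,dx
\]
for every radial weight $w$ and every $f\in L^2(\R^n)$. Then
\[
K_\Phi\approx1+\int_1^\infty\frac{dt}{\Phi(t)} .
\]
Moreover, \eqref{eq:stein} holds for all radial weights with $\widetilde\cM=\cM^3$, but not with $\widetilde\cM=\cM^2$.
\end{theorem}

Thus the power bump can be replaced by $L(\log L)^{1+\delta}$, $\delta>0$, but not by $L\log L$. For $\Phi(t)=t^s$ we recover the theorem of~\cite{CRS}, with the sharp constant $\approx s/(s-1)$. We also obtain a sufficient condition that involves no testing.

\begin{corollary}\label{cor:bump}
Let $A(t)=t^2\log(e+t)^{1+\delta}$, $\delta>0$. Given locally integrable radial weights $u$ and $\sigma=1/v$,
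\[
\sup_{R>0}\|S_R\|_{v\to u}\le C(\delta)\sup_I\Big(\|u^{1/2}\|_{A,I}\|\sigma^{1/2}\|_{2,I}+\|u^{1/2}\|_{2,I}\|\sigma^{1/2}\|_{A,I}\Big),
\]
where the supremum is over all segments in admissible lines.
\end{corollary}

\medskip

Here is the plan of the paper. In Section~\ref{sec:coord} we express $S$ and $\cH$ as integral operators in the variable $|x|^2$. Section~\ref{sec:bessel} contains the estimates for Bessel functions that allow us to compare the two kernels, and in Section~\ref{sec:dom} we prove Theorem~\ref{thm:dom}. In Section~\ref{sec:line} we collect the one-dimensional results that we need. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:two} and~\ref{thm:stein} and of Corollary~\ref{cor:bump}. We close in Section~\ref{sec:ex} with two examples. The first shows that our results cannot be obtained by inserting a single weight between $u$ and $v$. The second shows that lines through the origin do not suffice.

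Our argument uses the rotation invariance of the weights in an essential way, and we make no claim about Stein's problem for other weights. We also note that Theorem~\ref{thm:two} concerns the family $\{S_R\}$ and does not characterize the pairs for one fixed radius. In Theorem~\ref{thm:stein} there is no such distinction, since the statement is invariant under dilations.

\section{Spheres and lines}\label{sec:coord}

It is convenient to work with the variable $\rho=|x|^2$. Given $f\in L^2(\R^n)$, define
\[
[f](\rho)=\big(\tfrac12\rho^{(n-2)/2}\big)^{1/2}f^\circ(\sqrt\rho).
\]
Up to null sets, $[f]$ is the only non-negative function such that
\begin{equation}\label{eq:profile}
\int_{\R^n}|f(x)|^2\omega(|x|^2)\,dx=\int_0^\infty[f](\rho)^2\omega(\rho)\,d\rho
\end{equation}
for all Borel functions $\omega\ge0$. We may replace $f^\circ$ by $[f]$ throughout Theorem~\ref{thm:dom}.

Fix an orthonormal basis $\{Y_\gamma\}$ of $L^2(\mathbb S^{n-1})$ consisting of spherical harmonics, and let $\nu_\gamma=\deg Y_\gamma+(n-2)/2$. Then
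\begin{equation}\label{eq:expand}
f(r\theta)=\sqrt2\,r^{-(n-2)/2}\sum_\gamma F_\gamma(r^2)Y_\gamma(\theta),
\qquad [f]^2=\sum_\gamma|F_\gamma|^2,
\end{equation}
with $F_\gamma\in L^2(0,\infty)$. For $\nu\ge0$ define
\[
\phi(\rho)=J_\nu(\sqrt\rho),\qquad
\psi(\rho)=\begin{cases}\sqrt\rho\,J_\nu'(\sqrt\rho),&\nu\ge2,\\ -\sqrt\rho\,J_{\nu+1}(\sqrt\rho),&0\le\nu<2.\end{cases}
\]
We omit the dependence on $\nu$ from the notation. The following formula is classical.

\begin{lemma}\label{lem:kernel}
Given $f$ as in~\eqref{eq:expand}, $[Sf]^2=\sum_\gamma|K_{\nu_\gamma}F_\gamma|^2$, where
\[
K_\nu F(\rho)=\int_0^\infty\frac{\phi(\rho)\psi(\tau)-\psi(\rho)\phi(\tau)}{2(\rho-\tau)}\,F(\tau)\,d\tau .
\]
The integral converges absolutely for every $\rho>0$ and $F\in L^2(0,\infty)$.
\end{lemma}

\begin{proof}
The Fourier transform acts on each term of~\eqref{eq:expand} as a Hankel transform of order $\nu=\nu_\gamma$; see~\cite[Chapter~IV]{SW}. Hence $S$ acts on $F_\gamma$ by the kernel
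\[
\frac12\int_0^1J_\nu(s\sqrt\rho)J_\nu(s\sqrt\tau)\,s\,ds .
\]
By Plancherel's theorem for the Hankel transform, this kernel is in $L^2(d\tau)$ for each $\rho$. Lommel's formula~\cite[\S5.11]{Wat} evaluates it in the stated form, with $\sqrt\rho\,J'_\nu(\sqrt\rho)$ in place of $\psi$. The numerator does not change if we add a multiple of $\phi$ to $\psi$. Since $rJ'_\nu(r)=\nu J_\nu(r)-rJ_{\nu+1}(r)$, the formula also holds for $\nu<2$.
\end{proof}

We now turn to lines. On a line at distance $\sqrt b$ from the origin we have $\rho=b+t^2$. For $b\ge0$ and $G\in L^2(b,\infty)$, extended by zero, define
\[
L_b^+G(t)=|t|^{1/2}G(b+t^2),\qquad L_b^-G(t)=\sgn(t)\,|t|^{1/2}G(b+t^2).
\]
These maps are isometries onto the even and the odd functions in $L^2(\R)$, respectively, and
\begin{equation}\label{eq:lift}
\int_\R|L_b^\pm G(t)|^2\omega(b+t^2)\,dt=\int_b^\infty|G(\rho)|^2\omega(\rho)\,d\rho .
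\end{equation}
Define $H_b^\pm G(\rho)=0$ for $\rho\le b$, and
\begin{equation}\label{eq:Hb}
H_b^\pm G(\rho)=(\rho-b)^{\pm1/4}\,H\big((\,\cdot-b)^{\mp1/4}G\big)(\rho),\qquad\rho>b .
\end{equation}
Since $|\rho-b|^{\pm1/2}$ is an $A_2$ weight, $H_b^\pm$ is bounded on $L^2(b,\infty)$; see~\cite{HMW}.

\begin{lemma}\label{lem:line}
For every $b\ge0$, $HL_b^\pm=L_b^\mp H_b^\pm$.
\end{lemma}

\begin{proof}
By density we may assume $G\in C_c^\infty(b,\infty)$. Let $\rho=b+t^2$ and substitute $\tau=b+s^2$. Then, in the principal value sense,
\begin{align*}
HL_b^+G(t)&=\frac1\pi\int_0^\infty\frac{2t\,s^{1/2}}{t^2-s^2}\,G(b+s^2)\,ds
=\frac t\pi\int_b^\infty\frac{(\tau-b)^{-1/4}G(\tau)}{\rho-\tau}\,d\tau,\\
HL_b^-G(t)&=\frac1\pi\int_0^\infty\frac{2s^{3/2}}{t^2-s^2}\,G(b+s^2)\,ds
=\frac1\pi\int_b^\infty\frac{(\tau-b)^{1/4}G(\tau)}{\rho-\tau}\,d\tau .
\end{align*}
Since $|t|^{1/2}=(\rho-b)^{1/4}$, these are the desired identities.
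\end{proof}

The last lemma in this section assembles functions on parallel lines into a function on $\R^n$. Given $E\subset(0,\infty)$, let $E'=\{x'\in\R^{n-1}:|x'|^2\in E\}$.

\begin{lemma}\label{lem:glue}
Fix a sign and a bounded Borel set $E\subset(0,\infty)$ of positive measure. Suppose that $G_b\in L^2(b,\infty)$, $b\in E$, have uniformly bounded norms and that $G_b(\rho)$ is jointly measurable. Define
\[
g(x',t)=|E'|^{-1/2}\chi_{E'}(x')\,L_b^\pm G_b(t),\qquad b=|x'|^2 .
\]
Then $g\in L^2(\R^n)$ and, again with $b=|x'|^2$,
\[
[g]^2=\frac1{|E'|}\int_{E'}|G_b|^2\,dx',\qquad
[\cH g]^2=\frac1{|E'|}\int_{E'}|H_b^\pm G_b|^2\,dx' .
\]
\end{lemma}

\begin{proof}
Integrate $|g|^2\omega(|x|^2)$ first in $t$ and use~\eqref{eq:lift}. Comparing the result with~\eqref{eq:profile} gives the first identity. By Lemma~\ref{lem:line}, $\cH g$ has the same form as $g$, with the opposite sign and with $H_b^\pm G_b$ in place of $G_b$. This gives the second.
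\end{proof}

\section{Estimates for Bessel functions}\label{sec:bessel}

Lemma~\ref{lem:kernel} and~\eqref{eq:Hb} suggest that we look for $b$ such that $|\phi|\le C(\rho-b)^{-1/4}$ and $|\psi|\le C(\rho-b)^{1/4}$. A single line cannot be enough in general, since it does not meet the region $\rho<b$. We therefore use a sequence of lines that approach the origin.

Given $\nu\ge0$, let $\mu=\nu$ if $\nu\ge2$ and $\mu=1$ otherwise. Let $h=\mu^{-2/3}\le1$ and $\rho_j=\mu^2e^{-2jh}$, and partition $(0,\infty)$ into the intervals
\[
I_0=[\rho_0,\infty),\qquad I_j=[\rho_j,\rho_{j-1}),\quad j\ge1 .
\]

\begin{lemma}\label{lem:key}
There is an absolute constant $C_0$ such that if $\nu\ge0$, $0\le l\le m$, $\rho\in I_l$ and $b\in I_{m+2}$, then $\rho>b$ and
\[
(\rho-b)^{1/4}|\phi(\rho)|+(\rho-b)^{-1/4}|\psi(\rho)|\le C_0(m+1)e^{-l/6}.
\]
\end{lemma}

This is a consequence of the next estimate. Bounds of this kind are well known (cf.~\cite{Wat,Cor16}). We need exponential decay to the left of the turning point, so we give a proof by the Liouville--Green method at the end of the section.

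\begin{lemma}\label{lem:bessel}
Let $\rho_*=\min(\rho,\mu^2)$ and $\Delta=\rho-\rho_*+h\rho_*$. Then for all $\nu\ge0$ and $\rho>0$,
\[
\Delta^{1/4}|\phi(\rho)|+\Delta^{-1/4}|\psi(\rho)|\le C(\rho_*/\mu^2)^{1/(12h)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We have $\rho_m\le\rho_*\le\rho_0$ and $\rho_{m+2}\le b<\rho_{m+1}$, so
\[
e^{-2(m+2)h}\le b/\rho_*\le e^{-2h}.
\]
Since $1-e^{-2h}\ge h/2$, it follows that $h\rho_*/2\le\rho_*-b\le2(m+2)h\rho_*$. Hence
\[
\tfrac12\Delta\le\rho-b\le2(m+2)\Delta .
\]
Finally, $(\rho_*/\mu^2)^{1/(12h)}\le e^{-(l-1)/6}$ on $I_l$. The result now follows from Lemma~\ref{lem:bessel}.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:bessel}}
If $0\le\nu<2$, then $\mu=h=1$ and $\Delta=\rho$. In this case the estimate follows from the standard bounds $|J_\kappa(r)|\le C\min(r^\kappa,r^{-1/2})$, which are uniform for $0\le\kappa\le3$.

Now let $\nu\ge2$, so that $h\le2/3$ and $\nu^2h=h^{-2}$. Put $\rho=\nu^2e^{2z}$ and $y(z)=J_\nu(\nu e^z)$, and let primes denote derivatives in $z$. Then $\phi=y$, $\psi=y'$, and Bessel's equation becomes
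\[
y''+qy=0,\qquad q=\rho-\nu^2,\quad q'=2\rho,\quad q''=4\rho .
\]
We consider three ranges.

First suppose $q\ge h^{-2}$; here $q\le\Delta\le2q$. Let
\[
p=q^{1/4},\qquad V=py,\qquad W=p^{-2}V'=p^{-1}y'+p'p^{-3}V .
\]
A direct computation gives $W'=-p^2V-p^{-1}(p^{-1})''V$, and so
\[
|(V^2+W^2)'|\le p^{-1}|(p^{-1})''|\,(V^2+W^2).
\]
Since $q\le\rho$,
\[
0\le p^{-1}(p^{-1})''=\tfrac54\rho^2q^{-5/2}-\rho q^{-3/2}\le\tfrac54\rho^2q^{-5/2}.
\]
Since $dz=dq/(2\rho)$, the integral of the last expression over this range is
\[
\frac58\int_{\nu^{4/3}}^\infty(q+\nu^2)q^{-5/2}\,dq=\frac58\Big(2h+\frac23\Big)<2 .
\]
Furthermore, $p'p^{-3}=\frac12(q^{-1/2}+\nu^2q^{-3/2})$ is at most $1$ and tends to $0$ as $z\to\infty$. The asymptotics of $J_\nu$ and $J_\nu'$ for fixed $\nu$ therefore give $V^2+W^2\to2/\pi$. By Gronwall's inequality, $V^2+W^2\le2e^2/\pi$ on the whole range. Hence
\[
q^{1/4}|y|+q^{-1/4}|y'|\le2|V|+|W|\le C .
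\]

Next suppose $0\le q\le h^{-2}$; here $h^{-2}\le\Delta\le2h^{-2}$. This range is the interval $0\le z\le z_0$, where $z_0=\frac12\log(1+h)\le h/2$. The function $Q=h^{-1}y^2+h(y')^2$ satisfies
\[
|Q'|=2|yy'|\,(h^{-1}-hq)\le Q/h .
\]
By the previous case $Q(z_0)\le C$. So $Q\le C$ on $[0,z_0]$, which is the desired estimate.

Finally, suppose $z\le0$; here $\Delta=h^{-2}e^{2z}$. The power series for $J_\nu$ shows that $y$ and $y'$ are positive near $-\infty$. Since $y''=|q|y$, both are positive and increasing on $(-\infty,0]$. Let $\Psi=y+2hy'$. By the previous case, $\Psi(0)\le Ch^{1/2}$. If $z\le-h$, then $|q|\ge\nu^2h/2\ge(2h)^{-2}$, and so
\[
\Psi'=y'+2h|q|y\ge\Psi/(2h).
\]
Together with the monotonicity of $\Psi$, this gives $\Psi(z)\le e^{1/2}e^{z/(2h)}\Psi(0)$ for all $z\le0$. Therefore
\[
\Delta^{1/4}y+\Delta^{-1/4}y'\le h^{-1/2}e^{-z/2}\Psi(z)\le Ce^{z/(2h)-z/2}\le Ce^{z/(6h)},
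\]
where the last step uses $h\le2/3$. Since $e^{z/(6h)}=(\rho/\nu^2)^{1/(12h)}$, the proof is complete.
\qed

\section{Proof of Theorem~\ref{thm:dom}}\label{sec:dom}

Since $\cH$ commutes with dilations, we may assume $R=1$. Expand $f$ as in~\eqref{eq:expand}. For the moment fix $\gamma$, and write $\nu=\nu_\gamma$ and $F^j=F_\gamma\chi_{I_j}$. By Lemma~\ref{lem:bessel}, $\phi F^j$ and $\psi F^j$ are integrable against $d\tau/(1+\tau)$, so their Hilbert transforms exist almost everywhere. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:split}
K_\nu F_\gamma=\sum_{j\ge0}K_\nu F^j=\frac\pi2\sum_{j\ge0}\big(\phi\,H(\psi F^j)-\psi\,H(\phi F^j)\big)
\end{equation}
almost everywhere.

Fix $i,j\ge0$ and let $m=\max(i,j)$. Put $c_l=C_0(m+1)e^{-l/6}$ for $l\in\{i,j\}$. For $b\in I_{m+2}$ define
\[
G_b^+=c_j^{-1}(\,\cdot-b)^{1/4}\phi F^j,\qquad
G_b^-=c_j^{-1}(\,\cdot-b)^{-1/4}\psi F^j .
\]
By Lemma~\ref{lem:key} with $l=j$,
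\begin{equation}\label{eq:input}
|G_b^\pm|\le|F_\gamma| .
\end{equation}
By~\eqref{eq:Hb}, for $\rho>b$,
\[
H_b^+G_b^+=c_j^{-1}(\rho-b)^{1/4}H(\phi F^j),\qquad
H_b^-G_b^-=c_j^{-1}(\rho-b)^{-1/4}H(\psi F^j).
\]
Let $\delta_{ij}=(m+1)^2e^{-(i+j)/6}$, so that $c_ic_j=C_0^2\delta_{ij}$. Lemma~\ref{lem:key} with $l=i$ gives
\begin{equation}\label{eq:output}
|\psi\,H(\phi F^j)|\le C_0^2\delta_{ij}|H_b^+G_b^+|,\qquad
|\phi\,H(\psi F^j)|\le C_0^2\delta_{ij}|H_b^-G_b^-|
\end{equation}
on $I_i$, outside a null set that does not depend on $b$.

We now let $\gamma$ vary and place all of these functions on different lines. The indices $\alpha=(\gamma,i,j,\pm)$ form a countable set, and each one comes with an interval $I_{m+2}$. Choose pairwise disjoint sets $E_\alpha$ of positive measure, each contained in its own interval. To do so, enumerate the indices and choose the $E_\alpha$ inductively to be compact and nowhere dense. At each step the union of the previous sets is closed and nowhere dense, so it misses some subinterval.

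Let $g_\alpha$ be the function that Lemma~\ref{lem:glue} associates with $E_\alpha$ and $G_b^\pm$. By~\eqref{eq:input}, $[g_\alpha]\le|F_\gamma|$. If we square~\eqref{eq:output} and average over $E_\alpha'$, we see that~\eqref{eq:output} remains true with $[\cH g_{(\gamma,i,j,\pm)}]$ in place of $|H_b^\pm G_b^\pm|$. Let $\Lambda=2\sum_{i,j}\delta_{ij}$, a finite absolute constant. By~\eqref{eq:split} and the Cauchy--Schwarz inequality, almost everywhere on $(0,\infty)$,
\begin{equation}\label{eq:cs}
|K_{\nu_\gamma}F_\gamma|^2\le C\Big(\sum_{i,j,\pm}\delta_{ij}\,[\cH g_{(\gamma,i,j,\pm)}]\Big)^2
\le C\Lambda\sum_{i,j,\pm}\delta_{ij}\,[\cH g_{(\gamma,i,j,\pm)}]^2 .
\end{equation}

Define
\[
g=\Lambda^{-1/2}\sum_\alpha\delta_{ij}^{1/2}g_\alpha .
\]
Both $g_\alpha$ and $\cH g_\alpha$ vanish outside $E_\alpha'\times\R$, and these cylinders are pairwise disjoint. Therefore
\[
[g]^2=\Lambda^{-1}\sum_\alpha\delta_{ij}[g_\alpha]^2\le\sum_\gamma|F_\gamma|^2=[f]^2 .
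\]
In particular $g\in L^2(\R^n)$. Summing~\eqref{eq:cs} over $\gamma$ and using Lemma~\ref{lem:kernel}, we get
\[
[Sf]^2\le C\Lambda\sum_\alpha\delta_{ij}[\cH g_\alpha]^2=C\Lambda^2[\cH g]^2 .
\]
This proves Theorem~\ref{thm:dom}. \qed

\section{Weighted inequalities on the line}\label{sec:line}

In this section all weights are defined on $\R$, and $\mathcal A$ and $\mathcal T$ refer to this one line. The two-weight problem for the Hilbert transform was solved by Lacey, Sawyer, Shen and Uriarte-Tuero~\cite{LSSU} and Lacey~\cite{Lac}.

\begin{theorem}\label{thm:lacey}
Given locally integrable weights $u$ and $\sigma$, let $N^*$ be the least constant such that
\[
\|H_{\epsilon,\delta}(f\sigma)\|_{L^2(u)}\le N^*\|f\|_{L^2(\sigma)}
\]
for all $0<\epsilon<\delta$ and $f\in L^2(\sigma)$. Then $N^*\approx\mathcal A^{1/2}+\mathcal T$.
\end{theorem}

Our norms are defined without truncations. The standard argument below shows that this makes no difference.

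\begin{lemma}\label{lem:trunc}
If $v=1/\sigma$ and $N=\|H\|_{v\to u}$, then $N\le N^*\le CN$.
\end{lemma}

\begin{proof}
Every $g\in L^2\cap L^2(v)$ has the form $f\sigma$ with $\|f\|_{L^2(\sigma)}=\|g\|_{L^2(v)}$. So the first inequality follows from Fatou's lemma.

For the second, modulation shows that the multiplier $\sgn(\xi-\lambda)$ has norm $N$ for every $\lambda$. Letting $\lambda\to-\infty$ and using Fatou's lemma, we see that the identity has norm at most $N$. Hence so does each multiplier $\chi_{(\lambda,\infty)}$. Approximating by step functions, we find that $e^{-\epsilon|\xi|}$ and $\sgn(\xi)e^{-\epsilon|\xi|}$ have norm at most $CN$. These are, up to constants, the symbols of the Poisson and conjugate Poisson kernels. Since
\[
\Big|\frac{\chi_{\{|t|>\epsilon\}}}t-\frac t{t^2+\epsilon^2}\Big|\le\frac\epsilon{t^2+\epsilon^2},
\]
we get $\|H_{\epsilon,\delta}\|_{v\to u}\le CN$. Finally, the functions $f$ with $f\sigma\in L^2$ are dense in $L^2(\sigma)$, and convergence in $L^2(\sigma)$ implies pointwise convergence of $H_{\epsilon,\delta}(f\sigma)$.
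\end{proof}

We also need two bump theorems. Given a Young function $A$, let
\[
\bar A(t)=\sup_{s>0}\,(st-A(s)),\qquad [\bar A]_{B_2}=\int_1^\infty\frac{\bar A(t)}{t^3}\,dt .
\]
Part (a) below is due to Lerner~\cite{Ler} and to Nazarov, Reznikov, Treil and Volberg~\cite{NRTV}. Part (b) is due to Cruz-Uribe, Reznikov and Volberg~\cite{CRV}. We use both with the constants given by Anderson, Cruz-Uribe and Moen~\cite{ACM}.

\begin{theorem}\label{thm:bumps}
Given locally integrable weights $u$ and $\sigma$, the inequality $\|H(f\sigma)\|_{L^2(u)}\le N\|f\|_{L^2(\sigma)}$ holds for bounded $f$ of compact support in each of the following cases.

\textup{(a)} $A$ and $B$ are Young functions with $A(1)=B(1)=1$ and $[\bar A]_{B_2},[\bar B]_{B_2}<\infty$, and
\[
N=C(1+[\bar A]_{B_2})^{1/2}(1+[\bar B]_{B_2})^{1/2}\sup_I\|u^{1/2}\|_{A,I}\|\sigma^{1/2}\|_{B,I}.
\]

\textup{(b)} $A(t)=t^2\log(e+t)^{1+\delta}$, $\delta>0$, and
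\[
N=C(\delta)\sup_I\big(\|u^{1/2}\|_{A,I}\|\sigma^{1/2}\|_{2,I}+\|u^{1/2}\|_{2,I}\|\sigma^{1/2}\|_{A,I}\big).
\]
\end{theorem}

The next inequality is due to P\'erez~\cite{Per}. To keep track of the constant we derive it from (a), as is done for sparse operators in~\cite[Section~5]{ACM}.

\begin{lemma}\label{lem:perez}
Given a Young function $\Phi$ with $\Phi(1)=1$ and $\int_1^\infty dt/\Phi(t)<\infty$, a weight $w$ and $g\in L^2(\R)$,
\[
\int_\R|Hg|^2w\,dt\le C\Big(1+\int_1^\infty\frac{dt}{\Phi(t)}\Big)\int_\R|g|^2M_\Phi w\,dt .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $w$ is non-zero and bounded and has compact support. Then $M_\Phi w$ is bounded, so we may also assume that $g$ is bounded and has compact support. The weight $\sigma=1/M_\Phi w$ is locally bounded.

Let $A(t)=\Phi(t^2)$ and $B(t)=t^4$. We have $\|w^{1/2}\|_{A,I}^2=\|w\|_{\Phi,I}$, and $\sigma\le\|w\|_{\Phi,I}^{-1}$ on $I$. Hence the supremum in Theorem~\ref{thm:bumps}(a), with $u=w$, is at most $1$. Also, $[\bar B]_{B_2}\le C$.

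It remains to estimate $[\bar A]_{B_2}$. We have $\bar A(t)=\int_0^\infty(t-A'(s))_+\,ds$ and $A'(s)\ge A(s)/s$. For $a>0$,
\[
\int_1^\infty(t-a)_+\,t^{-3}\,dt\le\min\big(1,(2a)^{-1}\big).
\]
Therefore
\[
[\bar A]_{B_2}\le1+\frac12\int_1^\infty\frac{s\,ds}{\Phi(s^2)}=1+\frac14\int_1^\infty\frac{dt}{\Phi(t)} .
\]
Now apply Theorem~\ref{thm:bumps}(a) with $f=g/\sigma$.
\end{proof}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:stein}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We compare both sides of~\eqref{eq:equiv} with $\|\cH\|_{v\to u}$. Given $f\in L^2\cap L^2(v)$ and $R>0$, let $g$ be the function from Theorem~\ref{thm:dom}. Since the weights are radial,
\[
\|S_Rf\|_{L^2(u)}\le C\|\cH g\|_{L^2(u)},\qquad\|g\|_{L^2(v)}\le\|f\|_{L^2(v)} .
\]
Hence
\begin{equation}\label{eq:up}
\sup_{R>0}\|S_R\|_{v\to u}\le C\|\cH\|_{v\to u}.
\end{equation}

In the other direction we use Meyer's argument. The operator $T_R^\pm f=e^{\pm iRt}S_R(e^{\mp iRt}f)$ has the same weighted norm as $S_R$. Its symbol is the characteristic function of $\{|\xi|^2<\pm2R\xi_n\}$. So $-i(T_R^+-T_R^-)f\to\cH f$ in $L^2$ as $R\to\infty$. Take a sequence of radii that realizes the lower limit, pass to a subsequence that converges almost everywhere, and apply Fatou's lemma. This gives
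\begin{equation}\label{eq:down}
\|\cH\|_{v\to u}\le2\liminf_{R\to\infty}\|S_R\|_{v\to u}.
\end{equation}

By Fubini's theorem, $\|\cH\|_{v\to u}\le\cN(u,v)$. To prove~\eqref{eq:equiv} it remains to show that for every line $\ell$,
\begin{equation}\label{eq:every}
N_\ell(u,v)\le\|\cH\|_{v\to u}.
\end{equation}
Let $\sqrt b$ be the distance from $\ell$ to the origin, and write $u(x)=\tilde u(|x|^2)$ and $v(x)=\tilde v(|x|^2)$. The weights are even on $\ell$, so we may treat even and odd functions separately. By~\eqref{eq:lift} and Lemma~\ref{lem:line}, it suffices to prove
\begin{equation}\label{eq:every2}
\int_b^\infty|H_b^\pm G|^2\tilde u\,d\rho\le\|\cH\|_{v\to u}^2\int_b^\infty|G|^2\tilde v\,d\rho
\end{equation}
for $G\in L^2(b,\infty)\cap L^2(\tilde v)$. By Fatou's lemma we may assume that $G$ vanishes on $(b,b+\eta)$ for all small $\eta>0$.

Fix such an $\eta$ and let $0<\epsilon<\eta$. For $\beta\in E=(b,b+\epsilon)$, define
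\[
G_\beta(\rho)=\Big(\frac{\rho-\beta}{\rho-b}\Big)^{\pm1/4}G(\rho).
\]
By~\eqref{eq:Hb}, for $\rho>\beta$,
\[
H_\beta^\pm G_\beta(\rho)=\Big(\frac{\rho-\beta}{\rho-b}\Big)^{\pm1/4}H_b^\pm G(\rho).
\]
When $\rho\ge b+\eta$, the quotient lies between $\kappa=1-\epsilon/\eta$ and $1$. So the function $g$ given by Lemma~\ref{lem:glue} satisfies $[g]^2\le\kappa^{-1/2}|G|^2$, and $[\cH g]^2\ge\kappa^{1/2}|H_b^\pm G|^2$ on $(b+\eta,\infty)$. By~\eqref{eq:profile},
\[
\int_{b+\eta}^\infty|H_b^\pm G|^2\tilde u\,d\rho\le\kappa^{-1}\|\cH\|_{v\to u}^2\int_b^\infty|G|^2\tilde v\,d\rho .
\]
Letting $\epsilon\to0$ and then $\eta\to0$, we get~\eqref{eq:every2}. This proves~\eqref{eq:equiv}.

Now suppose that $u$ and $\sigma$ are locally integrable. Almost every line parallel to the $t$-axis is admissible. By Fubini's theorem and~\eqref{eq:every},
\begin{equation}\label{eq:adm}
\cN(u,v)=\|\cH\|_{v\to u}=\sup\{N_\ell(u,v):\ell\text{ admissible}\}.
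\end{equation}
Hence~\eqref{eq:test} follows from Theorem~\ref{thm:lacey} and Lemma~\ref{lem:trunc}.
\end{proof}

\begin{remark}
The proofs of~\eqref{eq:up} and~\eqref{eq:down} apply without change to the mixed norms $\|f^\circ\|_{L^p(v)}$ and $\|f^\circ\|_{L^q(u)}$, where $1\le p,q<\infty$ and $u,v$ are weights on $(0,\infty)$. So the $S_R$ are uniformly bounded between two such spaces if and only if $\cH$ is bounded. In the unweighted case, C\'ordoba~\cite{Cor16} deduced the bounds for $\cH$ from those for $S$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bump}]
Fix an admissible line and $g\in L^2\cap L^2(v)$ on it. Let $g_k$ be the restriction of $g$ to the set where $|t|\le k$ and $|g|\le k\sigma$. Then $g_k\to g$ in $L^2$, and Theorem~\ref{thm:bumps}(b) applies to $g_k/\sigma$. By Fatou's lemma, $N_\ell(u,v)$ is bounded by the right-hand side in the corollary. Now use~\eqref{eq:adm} and~\eqref{eq:equiv}.
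\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Let $w$ be radial. Then $\cM_\Phi w$ is radial, and it is also a Borel function. Indeed, the integral of a non-negative radial function over a segment $I$ equals the integral of its profile against a density in $\rho$. These densities converge almost everywhere when the segments converge. By Fatou's lemma, $\|w\|_{\Phi,I}$ is lower semicontinuous in $I$, and so $\cM_\Phi w$ is lower semicontinuous.

On every line $\ell$ we have $M_\Phi(w|_\ell)\le\cM_\Phi w$. By Lemma~\ref{lem:perez} and Theorem~\ref{thm:two},
\[
K_\Phi\le C\Big(1+\int_1^\infty\frac{dt}{\Phi(t)}\Big).
\]
Similarly, $M^3(w|_\ell)\le\cM^3w$. On the line, $\|H\|_{M^3w\to w}\le C$ by the theorem of Wilson~\cite{Wil} and P\'erez~\cite{Per}. So~\eqref{eq:stein} holds with $\widetilde\cM=\cM^3$.

For the lower bounds, let $B$ be the unit ball, and let $v$ be a radial weight such that $\|S_R\|_{v\to\chi_B}^2\le K$ for all $R$. Suppose that $v(x)\le v_0(|x|)$ for $|x|\ge3$, where $v_0$ is positive and continuous. We claim that
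\begin{equation}\label{eq:nec}
\int_3^\infty\frac{dt}{t^2v_0(t)}\le CK .
\end{equation}
On a line through the origin, $N_\ell(\chi_B,v)^2\le4K$ by Theorem~\ref{thm:two}. Let
\[
g(t)=\frac{\chi_{(3,T)}(t)}{t\,v_0(t)},\qquad\Theta=\int_3^T\frac{dt}{t^2v_0(t)} .
\]
Then $\int|g|^2v\,dt\le\Theta$, and $|Hg|\ge3\Theta/(4\pi)$ on $(-1,1)$. Hence $\Theta^2\le CK\Theta$, and~\eqref{eq:nec} follows if we let $T\to\infty$.

Suppose $K_\Phi<\infty$. Since $\cM_\Phi$ commutes with dilations, we may apply the claim with $v=\cM_\Phi\chi_B$ and $K=K_\Phi$. A segment that contains $x$ and meets $B$ has length at least $|x|-1$, and its intersection with $B$ has length at most $2$. Thus
\begin{equation}\label{eq:Mball}
\cM_\Phi\chi_B(x)\le\frac1{\Phi^{-1}\big((|x|-1)/2\big)},\qquad|x|\ge3 .
\end{equation}
Substituting $t=2\tau+1$ in~\eqref{eq:nec} and using Fubini's theorem, we get
\[
CK_\Phi\ge\int_1^\infty\frac{\Phi^{-1}(\tau)}{\tau^2}\,d\tau=1+\int_1^\infty\frac{dt}{\Phi(t)} .
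\]

Finally, $\cM\chi_B(x)\le4/(1+|x|)$ by~\eqref{eq:Mball}. Let $I$ be a segment that contains $x$, where $|x|\ge3$. If $|I|\le|x|/2$, the average of $1/(1+|\cdot|)$ over $I$ is at most $2/|x|$. Otherwise it is at most $2|I|^{-1}\log(1+|I|)\le C\log|x|/|x|$. Hence $\cM^2\chi_B(x)\le C\log|x|/|x|$. For this majorant the integral in~\eqref{eq:nec} diverges, so~\eqref{eq:stein} fails with $\widetilde\cM=\cM^2$.
\end{proof}

\section{Two examples}\label{sec:ex}

We first give a pair that satisfies~\eqref{eq:two} but is out of reach of one-weight inequalities for radial weights. For $\beta>0$ let
\[
u=\chi_B,\qquad v(x)=\frac{\log(e+|x|)^\beta}{1+|x|} .
\]
If $\beta\le1$, then~\eqref{eq:two} fails by~\eqref{eq:nec}. If $\beta>1$, let $\Phi(t)=c\,t\log(e+t)^\beta$, normalized so that $\Phi(1)=1$. By~\eqref{eq:Mball}, $\cM_\Phi u\le C(\beta)v$. So~\eqref{eq:two} holds by Theorem~\ref{thm:stein} and dilation.

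This does not follow from the power bump inequality, because $\cM(u^s)^{1/s}\approx(1+|x|)^{-1/s}$ is not dominated by a multiple of $v$. More generally, suppose that $W$ is a radial weight with $c_1u\le W\le c_2v$ for some $c_1,c_2>0$, and that the $S_R$ are uniformly bounded on $L^2(W)$. By Theorem~\ref{thm:two} and~\cite{HMW}, the restriction of $W$ to a line through the origin is in $A_2$. It is therefore reverse doubling, so there exist $c,\epsilon>0$ such that $\int_{-T}^TW\,dt\ge cT^\epsilon$ for all $T\ge1$. This is impossible, since $\int_{-T}^Tv\,dt=O((\log T)^{\beta+1})$.

\medskip

Our second example shows that, although the weights are radial, lines that miss the origin cannot be omitted from Theorem~\ref{thm:two}. Given $0<\epsilon<1/4$, let
\[
u=\chi_{\{1<|x|<1+\epsilon\}},\qquad\sigma=\chi_{\{2<|x|<3\}},\qquad v=1/\sigma .
\]
On a line through the origin the two supports are separated, and $u$ is supported on a set of length $2\epsilon$. Hence $N_\ell(u,v)\le C\epsilon^{1/2}$.

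Now let $\ell$ be tangent to the unit sphere. On this line $u$ is the characteristic function of $0<|t|<\sqrt{2\epsilon+\epsilon^2}$. The function $g=\chi_{(\sqrt3,\sqrt8)}$ is supported where $\sigma=1$, and $|Hg|$ is bounded below on the support of $u$ by a positive absolute constant. Therefore $N_\ell(u,v)\ge c\,\epsilon^{1/4}$, and by Theorem~\ref{thm:two},
\[
\sup_{R>0}\|S_R\|_{v\to u}\ge\tfrac12c\,\epsilon^{1/4}.
\]
As $\epsilon\to0$, this is not controlled by the norms on lines through the origin.

\end{document}
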